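# Unbounded range migration in the two-dimensional stepping stone model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox (2010) determined the limit law of the coalescence time of two lineages on the torus of side $L$ when migration is isotropic and confined to a range $M$. He showed that homogeneous mixing occurs exactly when $M\gg(\log L)^{1/2}$. We remove the assumptions of bounded range, bounded variance and isotropy, and replace the limit theorems by a single estimate, with error $O(M^{-2})$, valid for every $L$ and every starting point. The parameters are given by the integral of $1/(r\sqrt{\det\Sigma(r)})$, where $\Sigma(r)$ is the covariance of a jump shortened to length at most $r$. This gives a necessary and sufficient condition for homogeneous mixing, with a threshold that depends on the tail of the migration law. The same integral decides recurrence for every irreducible symmetric random walk on $\mathbb Z^2$.

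*Key words:* stepping stone model, torus random walk, hitting times, heavy tails, potential kernel.

## 1. Introduction

Place one individual at each site of the torus $\mathbb T_L=(-L/2,L/2]^2\cap\mathbb Z^2$, $L\ge2$. At rate one, each individual is replaced by a copy of another, whose displacement is drawn from a fixed migration law. This is the stepping stone model with colonies of size one. The difference of two ancestral lineages is a rate two random walk with the symmetrized migration law, and the lineages coalesce when it reaches $0$. We therefore study the hitting time of a point by a symmetric walk.

We use the notation of [7]. Thus $\Lambda_k=[-k/2,k/2]^2\cap\mathbb Z^2$, $B(r)=[-r,r]^2$, $A'=A\setminus\{0\}$, $u_k$ is the uniform law on $\Lambda_k'$, and $\mathcal E(\beta)$ is the exponential law with mean $\beta$. We write $|x|$ for the Euclidean norm and $\theta x$ for $\theta\cdot x$.

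Let $\xi$ have a symmetric law $q$ on $\Lambda_L'$. Every symmetric law on $\mathbb T_L'$ is the image modulo $L$ of such a $q$. Put
$$\phi(\theta)=E\cos\theta\xi,\qquad \psi=1-\phi,\qquad \Theta=(2\pi/L)\mathbb T_L' .$$
Let $X_t$ be the rate one walk on $\mathbb T_L$ with jumps $\xi$, assumed irreducible, and let $H$ be its hitting time of $0$. The coalescence time has the law of $H/2$. Set $h(x)=E_xH$, and let $m$ be the average of $h$ over $\mathbb T_L$. A sequence $q=q_L$ is *homogeneously mixing* if, for each $\lambda>0$,
$$\sup_{x\in\mathbb T_L'}\big|E_xe^{-\lambda H/L^2}-(1+\lambda)^{-1}\big|\to0 .$$

Matsen and Wakeley [13] proved homogeneous mixing for $q=u_M$ with $M$ proportional to $L$. For a fixed law of finite range, $H$ lives on the longer scale $L^2\log L$ [6, 8, 18]. Cox [7] treated the ranges $M=M_L\le L$ in between, under the following hypotheses, each required for large $L$.

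- **(P0)** $q$ is supported in $\Lambda_M'$, and the coordinates of $\xi$ have equal variances.
- **(P1)** For a fixed $\sigma^2>0$ and each $\varepsilon>0$, there is $\delta>0$ such that $2\psi(\theta)/(\sigma^2M^2|\theta|^2)\in(1-\varepsilon,1+\varepsilon)$ on $B'(\delta/M)$.
- **(P2)** For each $\delta>0$, there are $\delta',\zeta>0$ such that $\psi>\zeta$ on $B(\delta')\setminus B(\delta/M)$.
- **(P3)** For each $a>0$, $\phi\to0$ uniformly on $B(\pi)\setminus B(a)$.

Suppose also that $M^2/\log L\to\rho$. Cox proved that $\rho=\infty$ gives homogeneous mixing. If $\rho<\infty$ and $|x|$ is within a power of $\log L$ of $L^\alpha$, he obtained
$$\frac{M^2H}{L^2\log L}\Rightarrow(1-\alpha')\delta_0+\alpha'\,\mathcal E\Big(\rho+\frac1{\pi\sigma^2}\Big),\qquad \alpha'=\frac{\alpha+\rho\pi\sigma^2}{1+\rho\pi\sigma^2}. \tag{1.1}$$
For this class of laws, this confirmed Durrett's conjecture [9] that the threshold is $(\log L)^{1/2}$. Cox also gave an example showing that the limit cannot be read off from the variance and a lower bound $q\ge c_1u_M$.

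To our knowledge these remain the most general results on the problem. The general theory of hitting times [1, 2, 5, 14], most recently refined in [4], gives conditions for approximate exponentiality. It does not evaluate the mean, and the mean is what decides homogeneous mixing. Our aim is to evaluate it when jumps may be arbitrarily longer than $M$, with no regularity in their lengths or directions below a cutoff near $L$.

Let $0<c\le1/2$, $1\le M\le L$ and $\ell=1+\log(L/M)$. Our conditions are as follows.

- **(Q1)** $E[(e\xi)^2;|\xi|\le M]\ge cM^2$ for every unit vector $e$.
- **(Q2)** $\psi(\theta)\ge c$ for all $\theta\in\Theta$ with $|\theta|>1/M$.
- **(Q3)** $q(y)\ge c\,q(x)$ whenever $|x|>L/\ell$ and $0<|y|\le c|x|$.

The first two are lower bounds, which ask for some nondegenerate, aperiodic motion at scale $M$. The third concerns only jumps almost as long as the torus. Define
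$$\Sigma(r)=E\Big[\xi\xi^T\Big(1\wedge\frac{r^2}{|\xi|^2}\Big)\Big],\qquad I(R)=\frac1\pi\int_M^{R\vee M}\frac{dr}{r\sqrt{\det\Sigma(r)}}. \tag{1.2}$$

**Proposition 1.1.**

(a) *If $M\ge2$ and $q\ge c_1u_M$, then (Q1) and (Q2) hold with $c$ depending only on $c_1>0$.*

(b) *(Q3) holds if $|\xi|\le L/\ell$ almost surely. It also holds if $q$ is a nonincreasing function of $|x|$, or of $\|x\|_\infty$, on $\Lambda_L'$.*

(c) *Under (P0)–(P3), conditions (Q1)–(Q3) hold for large $L$ with a fixed $c$. Moreover $\|q\|_\infty\to0$, and $I(R)=(1+o(1))\log^+(R/M)/(\pi\sigma^2M^2)$ uniformly in $R$.*

Scales below $M$ enter through the bounded quantities
$$\kappa(x)=\frac1{L^2}\sum_{\theta\in\Theta,\ |\theta|>1/M}\frac{1-\cos\theta x}{\psi(\theta)},\qquad \kappa=\frac1{L^2}\sum_{\theta\in\Theta,\ |\theta|>1/M}\frac1{\psi(\theta)} .$$
Put
$$\beta(x)=\kappa(x)+I(|x|),\qquad \beta=\kappa+I(L).$$
Here is our main result.

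**Theorem 1.2.** *Assume (Q1)–(Q3). There is a constant $C$, depending only on $c$, such that for all $x\in\mathbb T_L'$,*
$$\int_0^\infty\Big|P_x(H>uL^2)-\frac{\beta(x)}{\beta}e^{-u/\beta}\Big|\,du\le\frac C{M^2}, \tag{1.3}$$
$$\Big|\frac{E_xH}{L^2}-\beta(x)\Big|+\Big|\frac m{L^2}-\beta\Big|\le\frac C{M^2}, \tag{1.4}$$
$$|\kappa(x)-1|+|\kappa-1|\le C\|q\|_\infty . \tag{1.5}$$
*Condition (Q3) may be omitted if $E|\xi|^2\le M^2/c$.*

Consider a sequence with $c$ fixed and $M^2\beta\to\infty$, which holds if $M\to\infty$ or $I(L)\to\infty$. If $\beta(x_L)/\beta\to\alpha$, then (1.3) shows that, starting from $x_L$,
$$H/(L^2\beta)\Rightarrow(1-\alpha)\delta_0+\alpha\,\mathcal E(1), \tag{1.6}$$
and the means converge. When $M^2\beta$ stays bounded, we do not claim a limit law.

The next result extends Durrett's criterion.

**Theorem 1.3.** *An arbitrary sequence of irreducible symmetric laws $q_L$ is homogeneously mixing if and only if $m/L^2\to1$. If (Q1)–(Q3) hold with a fixed $c$, this happens if and only if*
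$$\|q\|_\infty\to0\quad\text{and}\quad\int_M^L\frac{dr}{r\sqrt{\det\Sigma(r)}}\to0. \tag{1.7}$$
*If instead (Q1), (Q2) and $E|\xi|^2\le M^2/c$ hold with a fixed $c$, it happens if and only if $\|q\|_\infty\to0$ and $M^2/\log L\to\infty$.*

**Remark 1.4.** By Proposition 1.1(c), Theorem 1.2 contains Theorems 1.2 and 1.3 of [7]. Indeed, $\beta(x)$ and $\beta$ tend to $1$ uniformly if $\rho=\infty$, and (1.6) reduces to (1.1) whenever $\rho<\infty$ and $\log|x|/\log L\to\alpha$. The estimate is sharper than those results even for $q=u_M$. Writing $\sigma_M^2=E\xi_1^2$, it gives
$$E_xH/L^2=1+\frac{\log^+(|x|/M)}{\pi\sigma_M^2}+O(M^{-2})$$
for all $2\le M\le L$ and $x\ne0$. By Proposition 1.1(a) and (b), it also covers every law on $\Lambda_M'$ with $q\ge c_1u_M$. The dependence on short jumps observed in [7, Example 1.5] is carried by $\kappa(x)$ and $\kappa$.

Without a variance bound, the threshold $(\log L)^{1/2}$ is no longer the right one.

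**Example 1.5.** Fix $p>2$, let $2\le M\le L$, and take $q(x)$ proportional to $(M+|x|)^{-p}$ on $\Lambda_L'$. Homogeneous mixing holds if and only if
$$\begin{cases}M/\sqrt{\log L}\to\infty,& p>4,\\ M/\sqrt{\log\log L}\to\infty,& p=4,\\ M\to\infty,& 2<p<4.\end{cases}$$
Suppose that $p=4$, $M^2/\log\log L\to\rho\in(0,\infty)$ and $\log\log|x|/\log\log L\to\gamma\in(0,1]$. Then, starting from $x$,
$$H/L^2\Rightarrow(1-\alpha)\delta_0+\alpha\,\mathcal E\Big(1+\frac1{3\pi\rho}\Big),\qquad\alpha=\frac{3\pi\rho+\gamma}{3\pi\rho+1}.$$

Some restriction on the longest jumps is needed.

**Example 1.6.** Let $L$ be even and $v=(L/2,0)$. Let the jump law on the torus be $\frac12u_M+\frac12u_M(\cdot-v)$, where $M\to\infty$ and $M^2=o(\log L)$. Then (Q1), (Q2) and (1.7) hold, but $m/L^2\to\infty$.

The passage from means to distributions requires no hypotheses at all. Put $m_2=\sum_{\theta\in\Theta}\psi(\theta)^{-2}$.

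**Theorem 1.7.** *For every irreducible symmetric walk on $\mathbb T_L$,*
$$\frac{m_2}{8m}\le\max_{x\in\mathbb T_L'}\int_0^\infty\Big|P_x(H>t)-\frac{h(x)}me^{-t/m}\Big|\,dt\le\frac{4m_2}m .$$

For a uniform starting point, the bound $m_2/m^2$ in Kolmogorov distance follows from Brown [5]. Second order improvements of the Aldous–Brown bound [2], again for a stationary start, are the subject of [4]. Theorem 1.7 covers every starting point and is two-sided. Its proof is in the spirit of Stein's method for the exponential law [15].

Because the constant in Theorem 1.2 depends only on $c$, we can pass to the plane. There all three conditions disappear.

**Theorem 1.8.** *Let $q$ be any symmetric law on $\mathbb Z^2\setminus\{0\}$ whose support generates $\mathbb Z^2$. Its potential kernel $a(x)=(2\pi)^{-2}\int_{B(\pi)}(1-\cos\theta x)\psi(\theta)^{-1}d\theta$ satisfies*
$$\sup_{x\ne0}\Big|a(x)-\frac1\pi\int_1^{|x|}\frac{dr}{r\sqrt{\det\Sigma(r)}}\Big|<\infty .$$
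*The walk is recurrent if and only if $\int_1^\infty dr/(r\sqrt{\det\Sigma(r)})=\infty$.*

Expansions of $a(x)$ under moment conditions are given in [11]. Recurrence tests in terms of the jump law are known for power laws (see [3]) and for radially symmetric laws with a unimodality property [16]. We have not seen one that covers all symmetric laws. On the line, by contrast, recurrent walks can have arbitrarily heavy tails [17].

Theorem 1.2 also determines the time $\tau$ back to the common ancestor of the whole population, when the migration law is $q$. Oliveira [14, Theorem 1.1] considers transitive reversible chains whose mixing time is negligible compared with the mean meeting time of two stationary copies. He shows that $\tau$ divided by that mean converges in law to $\sum_{j\ge2}Z_j$, where the $Z_j$ are independent exponentials of rate $\binom j2$. Here the mean meeting time is $m/2$. The squared total variation distance to equilibrium at time $t$ is at most $\sum_\Theta e^{-2t\psi}$, so by (Q1) and (Q2) the mixing time is $O(L^2/M^2+\log L)$. Hence $2\tau/(L^2\beta)\Rightarrow\sum_{j\geq2}Z_j$ whenever $M^2\beta\to\infty$.

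Like [7], we work with Fourier sums. The difficulty is that $\psi$ need not be close to a quadratic form at any given scale. We show that it can be far from one only where $\log\det\Sigma(r)$ grows, and that this growth makes the resulting errors summable. Truncated covariance matrices are a classical tool for normalizing sums of random vectors [12]. The convexity step in Lemma 5.1 is borrowed from Esseen's proof of the Kolmogorov–Rogozin inequality [10].

Section 2 collects identities and lattice sums, and Section 3 proves Proposition 1.1. Theorems 1.7, 1.2, 1.3 and 1.8 are proved in Sections 4–7, in that order. Section 8 treats the examples. Constants $C$, $c'$ and those implicit in $O(\cdot)$ depend at most on $c$, unless stated otherwise.

## 2. Preliminaries

Irreducibility means that $\psi>0$ on $\Theta$. The generator multiplies $\cos\theta x$ by $-\psi(\theta)$, and $\sum_\Theta\cos\theta x=-1$ for $x\in\mathbb T_L'$. Hence
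$$h(x)=\sum_\Theta\frac{1-\cos\theta x}{\psi(\theta)},\qquad m=\sum_\Theta\frac1{\psi(\theta)}\ge\frac{L^2-1}2. \tag{2.1}$$
Let $m(\lambda)=\sum_\Theta(\lambda+\psi)^{-1}$ and $G(x,\lambda)=\int_0^\infty e^{-\lambda t}P_x(X_t=0)\,dt$. We have $E_xe^{-\lambda H}=G(x,\lambda)/G(0,\lambda)$, $\sum_xG(x,\lambda)=1/\lambda$ and $L^2G(0,\lambda)=1/\lambda+m(\lambda)$. Therefore
$$\frac1{L^2}\sum_{x\in\mathbb T_L}E_xe^{-\lambda H}=\frac1{1+\lambda m(\lambda)}. \tag{2.2}$$

Let $\bar q$ be the image of $q$ modulo $L$. Then $\bar q(0)=0$ and $\|q\|_\infty\le\|\bar q\|_\infty\le4\|q\|_\infty$. We will use
$$1/\psi=1+\phi+\phi^2/\psi \tag{2.3}$$
together with the following consequences of Fourier inversion, valid for $x\in\mathbb T_L'$:
$$\sum_\Theta(1+\phi)=L^2-2,\qquad\sum_\Theta(1+\phi)(1-\cos\theta x)=L^2(1-\bar q(x)),\qquad1+\sum_\Theta\phi^2=L^2\sum_y\bar q(y)^2. \tag{2.4}$$

Suppose $F:\mathbb R\to\mathbb R$ has compact support and total variation $V$. For $\eta>0$ and $0<|\omega|\le\pi$,
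$$\Big|\eta\sum_jF(\eta j)-\int F\Big|\le\eta V,\qquad\Big|\sum_jF(\eta j)e^{ij\omega}\Big|\le\frac{\pi V}{2|\omega|}. \tag{2.5}$$
The second bound follows by summation by parts.

For $1\le r\le L$, put
$$A(r)=\{\theta\in\mathbb R^2:1/(2r)<|\theta|\le1/r\},\qquad\langle f\rangle_r=L^{-2}\sum_{\theta\in\Theta\cap A(r)}f(\theta).$$
At most $2L/r$ rows, and as many columns, of $(2\pi/L)\mathbb Z^2$ meet $A(r)$. In particular $\langle1\rangle_r\le4/r^2$.

**Lemma 2.1.** *The following bounds hold with absolute constants.*

(a) *For integers $n\ge1$ and $\theta\in B(\pi)$,*
$$\sum_{\|y\|_\infty\le n}(1-\cos\theta y)\ge c'n^2(1\wedge n^2|\theta|^2).$$

(b) *Let $S\ge b\,\mathrm{Id}$ be a symmetric matrix, with $b>0$, and let $f(\theta)=2/(\theta^TS\theta)$. For $1\le r\le L$ and $x\in\mathbb T_L'$,*
$$\Big|\langle f\rangle_r-\frac{\log2}{\pi\sqrt{\det S}}\Big|\le\frac{Cr}{bL},\qquad|\langle f\cos\theta x\rangle_r|\le\frac{Cr}{b|x|}. \tag{2.6}$$

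*Proof.* (a) The sum equals $(2n+1)^2(1-D(\theta_1)D(\theta_2))$, where
$$D(u)=\frac1{2n+1}\sum_{|j|\le n}\cos ju=\frac{\sin((2n+1)u/2)}{(2n+1)\sin(u/2)}.$$
It suffices to bound $1-|D(u)|$ from below at $u=\|\theta\|_\infty$. If $(2n+1)u\le2\pi$, then $D(u)\ge0$ and $1-\cos ju\ge2j^2u^2/\pi^2$ for $|j|\le n$. Otherwise $|D(u)|\le\pi/((2n+1)u)\le1/2$.

(b) We have $f\le8r^2/b$ on $A(r)$. A line meets $A(r)$ in at most two intervals, and $f$ is unimodal on each. So $f1_{A(r)}$ has variation at most $Cr^2/b$ on every line.

Apply the first bound in (2.5), with $\eta=2\pi/L$, in one coordinate and then in the other. This shows that $\langle f\rangle_r$ is within $Cr/(bL)$ of $(2\pi)^{-2}\int_{A(r)}f$. In polar coordinates, the latter equals $\log2/(\pi\sqrt{\det S})$.

For the second estimate, suppose that $|x_1|\ge|x_2|$, the other case being symmetric. By (2.5) with $\omega=2\pi x_1/L$, each of the at most $2L/r$ rows contributes at most $Cr^2L/(b|x|)$ to $L^2\langle f\cos\theta x\rangle_r$. ∎

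## 3. Proof of Proposition 1.1

In (a), (Q1) follows by computing the covariance of $u_M$, which is supported in $\{|x|\le M\}$. Condition (Q2) follows from Lemma 2.1(a) with $n=\lfloor M/2\rfloor$.

The first assertion of (b) is vacuous. For the second, note that $|y|\le c|x|$ implies $\|y\|_\infty\le|y|\le\|x\|_\infty$.

For (c), (P0) gives $|\xi|\le M\le L/\ell$. So (Q3) holds, and $\Sigma(r)$ is the covariance matrix of $\xi$ for all $r\ge M$. Letting $\theta\to0$ in (P1) shows that both eigenvalues of this matrix are $(1+o(1))\sigma^2M^2$. This gives (Q1) and the formula for $I$. Condition (Q2) follows from (P2) with $\delta=1/2$ and (P3) with $a=\delta'$. Finally, $\|q\|_\infty^2\le(2\pi)^{-2}\int_{B(\pi)}\phi^2\to0$ by (P3). ∎

## 4. Proof of Theorem 1.7

Fix $x\in\mathbb T_L'$, and let $S(t)=P_x(H>t)$ and $F(t)=\int_t^\infty S$. By (2.1), the function $g=m-h$ equals $\sum_\Theta\cos(\theta y)/\psi(\theta)$ at $y$. The Markov property gives
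$$F(t)=E_x[h(X_t);H>t]=mS(t)-R(t),\qquad R(t):=E_x[g(X_t);H>t]. \tag{4.1}$$

Put $g_t(y)=E_yg(X_t)=\sum_\Theta e^{-t\psi}\cos(\theta y)/\psi$. Then $|g_t(y)|\le g_t(0)$ and $\int_0^\infty g_t(0)\,dt=m_2$. By the strong Markov property,
$$R(t)=g_t(x)-E_x[g_{t-H}(0);H\le t],$$
so $\int_0^\infty|R|\le2m_2$.

Equation (4.1) says that $F'=-(F+R)/m$, and $F(0)=h(x)$. Solving for $F$ and using $S=(F+R)/m$, we find
$$S(t)-\frac{h(x)}me^{-t/m}=\frac1m\Big(R(t)-\frac1m\int_0^te^{-(t-s)/m}R(s)\,ds\Big).$$
The right side has $L^1$ norm at most $2\|R\|_1/m\le4m_2/m$. This is the upper bound.

For the lower bound, take $\lambda=1/m$. Multiply $h(x)m^{-1}e^{-t/m}-P_x(H>t)$ by $e^{-\lambda t}$, integrate in $t$, and average over $x\in\mathbb T_L$; the point $x=0$ contributes nothing. By (2.2), the result is
$$\frac m{1+\lambda m}-\frac{m(\lambda)}{1+\lambda m(\lambda)}\ge\frac{m-m(\lambda)}4=\frac14\sum_\Theta\frac\lambda{\psi(\psi+\lambda)}\ge\frac{m_2}{8m}.$$
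The last step uses $\psi\ge\lambda$ on $\Theta$, which follows from (2.1). ∎

## 5. Proof of Theorem 1.2

Put $b=cM^2$ and $K=\lfloor\log_2(L/M)\rfloor$, so that $K+1\le2\ell$. For $k\ge-1$, let $r_k=2^kM$ and $\Sigma_k=\Sigma(r_k)$. The annuli $A_k=A(r_k)$, $0\le k\le K$, are disjoint and contain exactly those $\theta\in\Theta$ with $|\theta|\le1/M$. We abbreviate $\langle\cdot\rangle_{r_k}$ to $\langle\cdot\rangle_k$. For $k\ge0$, define
$$\Gamma_k=E[\xi\xi^T;|\xi|\le r_k],\qquad\psi_k(\theta)=\tfrac12\theta^T\Sigma_k\theta,\qquad T_k=\operatorname{tr}\Sigma_k/b .$$
By (Q1) and (1.2),
$$b\,\mathrm{Id}\le\Gamma_k\le\Sigma_k,\qquad\Sigma_{k-1}\le\Sigma_k\le4\Sigma_{k-1}. \tag{5.1}$$
Since $1-\cos u\ge u^2/3$ for $|u|\le1$,
$$\psi(\theta)\ge\tfrac13\theta^T\Gamma_k\theta+E[1-\cos\theta\xi;|\xi|>r_k]\qquad\text{for }\theta\in A_k. \tag{5.2}$$

The first lemma shows that an annulus contributes little when $T_k$ is large, whichever jumps are responsible for making it large.

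**Lemma 5.1.** *For $0\le k\le K$,*
$$\Big\langle\frac1\psi+\frac1{\psi_k}\Big\rangle_k\le\frac Cb\Big(T_k^{-1/2}+\frac1\ell+\frac{r_k}L\Big).$$

*Proof.* Write $r=r_k$. Any $2\times2$ matrix $S\ge b\,\mathrm{Id}$ has $\det S\ge b\operatorname{tr}S/2$. So the bound for $1/\psi_k$ follows from (2.6).

On $A_k$, the first term in (5.2) is at least $a:=b/(12r^2)$. Thus $\langle1/\psi\rangle_k\le C/b$, which suffices when $T_k\le C$. This disposes of the case $E|\xi|^2\le M^2/c$, without using (Q3). It also disposes of the case $cL/\ell<2$, since $L$ is then bounded. Assume from now on that $cL/\ell\ge2$.

Let $p_1=P(r<|\xi|\le L/\ell)$ and $p_2=P(|\xi|>r\vee(L/\ell))$. Then
$$bT_k=\operatorname{tr}\Gamma_k+r^2p_1+r^2p_2,$$
so one of these three terms is at least $bT_k/3$.

*Case 1: $\operatorname{tr}\Gamma_k\ge bT_k/3$.* Use (5.2), and then (2.6) with $S=\Gamma_k$.

*Case 2: $r^2p_1\ge bT_k/3$.* Let $F(u)=(a+p_1(1-\cos u))^{-1}$. By (5.2) and Jensen's inequality,
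$$1/\psi(\theta)\le E\big[F(\theta\xi)\,\big|\,r<|\xi|\le L/\ell\big]\qquad\text{on }A_k.$$
It is therefore enough to bound $\langle F(\theta z)\rangle_k$ for a fixed $z$ with $r<|z|\le L/\ell$. We may suppose that $|z_1|\ge|z_2|$.

Over one period, $F$ has integral $2\pi/\sqrt{a(a+2p_1)}\le2\pi/\sqrt{ap_1}$ and variation at most $2/a$. Along a row of frequencies, $\theta z$ runs through a progression of spacing $2\pi|z_1|/L$ inside an interval of length $2|z_1|/r$. As $|z_1|\ge r/\sqrt2$, this interval is covered by $N\le C|z_1|/r$ periods. By (2.5), the sum of $F(\theta z)$ over the row is at most
$$\frac{NL}{|z_1|\sqrt{ap_1}}+\frac{4N}a\le\frac{CL}{r\sqrt{ap_1}}+\frac{C|z|}{ra}.$$
There are at most $2L/r$ rows, so
$$\langle F(\theta z)\rangle_k\le\frac C{\sqrt{b\,r^2p_1}}+\frac{C|z|}{bL}\le\frac Cb\Big(T_k^{-1/2}+\frac1\ell\Big).$$

*Case 3: $r^2p_2\ge bT_k/3$.* For $s>0$, let $W_s=\{x:|x|>r\vee(L/\ell),\ q(x)>s\}$. Suppose $W_s$ is nonempty, and let $\varrho$ be the largest norm of its elements. Then $|W_s|\le9\varrho^2$.

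Put $n=\lfloor c\varrho/2\rfloor$. We have $n\ge1$, and hence $n\ge c\varrho/4\ge cr/4$. By (Q3), $q(y)>cs$ whenever $0<\|y\|_\infty\le n$. Lemma 2.1(a) now gives
$$\sum_{y:\,q(y)>cs}(1-\cos\theta y)\ge c'|W_s|\qquad\text{for }\theta\in A_k .$$
Integrating over $s>0$ yields $\psi(\theta)/c\ge c'p_2$. Hence $\langle1/\psi\rangle_k\le C/(r^2p_2)\le C/(bT_k)$, which suffices because $T_k\ge2$. ∎

The second lemma controls the relative error of the quadratic approximation. It uses only (Q1).

**Lemma 5.2.** *There are numbers $\delta_k\ge0$ such that $|\psi-\psi_k|\le\delta_k\psi_k$ on $A_k$ for $0\le k\le K$, and*
$$\sum_{k=0}^K(1\wedge\delta_k)\,T_k^{-1/2}\le C. \tag{5.3}$$

*Proof.* Let $\chi_j=1\wedge(r_j^2/|\xi|^2)$, so that $\Sigma_j=E[\xi\xi^T\chi_j]$. Fix $k$ and $\theta\in A_k$, and put $u=\theta\xi$ and $w=\xi^T\Sigma_k^{-1}\xi$. Then
$$\psi(\theta)-\psi_k(\theta)=E\big[1-\cos u-\tfrac12u^2\chi_k\big], \tag{5.4}$$
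and $u^2\le2\psi_k(\theta)w$ by the Cauchy–Schwarz inequality.

If $|\xi|\le r_k$, the integrand in (5.4) has absolute value at most $u^4/24\le\psi_k(\theta)w|\xi|^2/r_k^2$.

If $|\xi|>r_k$, both $1-\cos u$ and $u^2\chi_k/2$ lie between $0$ and $(u^2/2)\wedge2$. Also $\psi_k(\theta)\ge b/(8r_k^2)$ and $w\ge|\xi|^2/(bT_k)$, whence $2\le16\psi_k(\theta)wT_kr_k^2/|\xi|^2$. So in this case the integrand has absolute value at most $16\psi_k(\theta)w\,(1\wedge T_kr_k^2/|\xi|^2)$.

We may therefore take $\delta_k=U_k+16V_k$, where
$$U_k=E\Big[w\frac{|\xi|^2}{r_k^2};\,|\xi|\le r_k\Big],\qquad V_k=E\Big[w\Big(1\wedge\frac{T_kr_k^2}{|\xi|^2}\Big);\,|\xi|>r_k\Big].$$

Put $d_j=\log\det(\Sigma_j/b)$. By (5.1), for $j\ge0$,
$$d_j\ge0,\qquad0\le d_j-d_{j-1}\le\log16,\qquad2e^{d_j/2}\le T_j\le2e^{d_j}. \tag{5.5}$$
In particular $T_k^{-1/2}\le e^{-d_k/4}$.

Let $-1\le i\le j\wedge k$, and let $\mu_1,\mu_2\ge0$ be the eigenvalues of $\Sigma_i^{-1}(\Sigma_j-\Sigma_i)$. Since $\Sigma_k^{-1}\le\Sigma_i^{-1}$,
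$$E[w(\chi_j-\chi_i)]=\operatorname{tr}\big(\Sigma_k^{-1}(\Sigma_j-\Sigma_i)\big)\le\mu_1+\mu_2\le(1+\mu_1)(1+\mu_2)-1=e^{d_j-d_i}-1. \tag{5.6}$$

*The terms $U_k$.* We have $E[w;|\xi|\le r_0]\le\operatorname{tr}(\Sigma_k^{-1}\Gamma_k)\le2$. On $\{r_j<|\xi|\le r_{j+1}\}$ we have $\chi_j-\chi_{j-1}\ge3/16$. Splitting $U_k$ over these shells and using (5.5) and (5.6) gives
$$U_k\le2\cdot4^{-k}+C\sum_{j=0}^{k-1}4^{j-k}(d_j-d_{j-1}).$$
Because $d_j$ is nondecreasing,
$$\sum_ke^{-d_k/4}U_k\le C+C\sum_{j\ge0}e^{-d_j/4}(d_j-d_{j-1})\le C+C\int_{-\log16}^\infty e^{-v/4}\,dv\le C. \tag{5.7}$$

*The terms $V_k$.* For an integer $i\ge0$, the set $J_i=\{0\le k\le K:i\le d_k<i+1\}$ is empty or is an interval $\{k_1,\dots,k_2\}$. Put $s=i+2$. For $k\in J_i$, (5.5) gives $T_k\le4^s$.

On $\{|\xi|>r_k\}$ we have $\chi_{k-1}=\chi_k/4\le\chi_{k+s}/4$. Therefore, on this event,
$$1\wedge(T_kr_k^2/|\xi|^2)\le\chi_{k+s}\le\tfrac43(\chi_{k+s}-\chi_{k-1}).$$
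By (5.6) and the inequality $1\wedge(e^y-1)\le2y$ for $y\ge0$, we get $1\wedge V_k\le C(d_{k+s}-d_{k-1})$. These differences telescope:
$$\sum_{k\in J_i}(d_{k+s}-d_{k-1})=\sum_{j=0}^s(d_{k_2+j}-d_{k_1+j-1})\le(s+1)\big(1+(s+1)\log16\big).$$
Consequently,
$$\sum_ke^{-d_k/4}(1\wedge V_k)\le C\sum_{i\ge0}(i+1)^2e^{-i/4}\le C.$$
Together with (5.7), this proves (5.3). ∎

**Proof of (1.4).** On $A_k$, the difference $|1/\psi-1/\psi_k|$ is at most $\delta_k/\psi$, and also at most $1/\psi+1/\psi_k$. The two lemmas therefore give
$$\sum_{k=0}^K\Big\langle\Big|\frac1\psi-\frac1{\psi_k}\Big|\Big\rangle_k\le\frac Cb\sum_{k=0}^K\Big((1\wedge\delta_k)T_k^{-1/2}+\frac1\ell+\frac{r_k}L\Big)\le\frac Cb. \tag{5.8}$$
By (2.1) and (5.8),
$$\frac{h(x)}{L^2}=\kappa(x)+\sum_{k=0}^K\Big\langle\frac{1-\cos\theta x}{\psi_k}\Big\rangle_k+O(1/b).$$

If $r_k>|x|$, the $k$th term is at most $C|x|^2/(br_k^2)$. If $r_k\le|x|$, then by (2.6) it equals $\log2/(\pi\sqrt{\det\Sigma_k})+O(r_k/(b|x|))$. Both kinds of error sum to $O(1/b)$.

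On $[M,\infty)$, the function $(\det\Sigma(r))^{-1/2}$ is nonincreasing and at most $1/b$. Hence, for every $R$,
$$\sum_{k\ge0:\ r_k\le R}\frac{\log2}{\pi\sqrt{\det\Sigma_k}}=I(R)+O(1/b).$$
Taking $R=|x|$ proves the estimate for $h(x)$. The estimate for $m$ follows in the same way from (5.8), the first bound in (2.6), and the choice $R=L$. ∎

**Proof of (1.3).** By (5.2), $\psi(\theta)\ge b|\theta|^2/3$ for $\theta\in\Theta$ with $|\theta|\le1/M$. With (Q2), this gives $m_2\le C(L^4/M^4+L^2)$. Put $\hat\beta(x)=h(x)/L^2$ and $\hat\beta=m/L^2\ge1/4$. Theorem 1.7 yields
$$\int_0^\infty\Big|P_x(H>uL^2)-\frac{\hat\beta(x)}{\hat\beta}e^{-u/\hat\beta}\Big|\,du\le\frac{4m_2}{mL^2}\le C(M^{-4}+L^{-2}).$$
The densities of $\mathcal E(\beta)$ and $\mathcal E(\hat\beta)$ are within $2|\beta-\hat\beta|/(\beta\vee\hat\beta)$ of each other in $L^1$. Also $\hat\beta(x)\le2\hat\beta$ by (2.1). Removing the hats therefore changes the integral by at most $|\hat\beta(x)-\beta(x)|+4|\hat\beta-\beta|$, which is $O(M^{-2})$ by (1.4). ∎

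**Proof of (1.5).** Insert (2.3) into the definitions of $\kappa(x)$ and $\kappa$. By (Q2) and (2.4), the terms containing $\phi^2/\psi$ contribute $O(\sum\bar q^2)=O(\|q\|_\infty)$. The remaining sums can be extended to all of $\Theta$ at a cost $O(M^{-2})$, and they are then given by (2.4). Thus
$$|\kappa(x)-1|+|\kappa-1|\le C(\|q\|_\infty+M^{-2}).$$
Finally, (Q1) implies $P(|\xi|\le M)\ge c$, so
$$M^{-2}\le C\|q\|_\infty. \tag{5.9}$$
This completes the proof of Theorem 1.2. ∎

## 6. Proof of Theorem 1.3

Let $\Delta=L^{-2}\sum_\Theta\phi^2/\psi$. By (2.1), (2.3), (2.4) and $\psi\le2$, for $x\in\mathbb T_L'$,
$$\frac m{L^2}=1-\frac2{L^2}+\Delta,\qquad0\le\frac{h(x)}{L^2}-1+\bar q(x)\le2\Delta,\qquad\|\bar q\|_\infty^2\le L^{-2}+2\Delta. \tag{6.1}$$

Suppose that $m/L^2\to1$. Then $\Delta\to0$, $\|\bar q\|_\infty\to0$, and $h(x)/L^2\to1$ uniformly on $\mathbb T_L'$. By (2.3), $1/\psi\le2+L^2\Delta$ on $\Theta$, so $m_2/(mL^2)\to0$. Theorem 1.7 gives
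$$\sup_{x\in\mathbb T_L'}\int_0^\infty|P_x(H>uL^2)-e^{-u}|\,du\to0,$$
which implies homogeneous mixing.

Conversely, assume homogeneous mixing. By (2.2), $\sum_\Theta(L^2\psi+\lambda)^{-1}\to1$ for every $\lambda>0$. Subtracting the cases $\lambda=1$ and $\lambda=2$ gives
$$\sum_\Theta\frac1{(L^2\psi+1)(L^2\psi+2)}\to0 .$$
Hence $\min_\Theta L^2\psi\to\infty$, and so $m/L^2\sim\sum_\Theta(L^2\psi+1)^{-1}\to1$.

Now assume the hypotheses of Theorem 1.2. By (6.1), $\|q\|_\infty\to0$ is necessary for $m/L^2\to1$. When it holds, (1.4), (1.5) and (5.9) give $m/L^2=1+I(L)+o(1)$. This proves the criterion (1.7).

If $E|\xi|^2\le M^2/c$, then $cM^2\,\mathrm{Id}\le\Sigma(r)\le c^{-1}M^2\,\mathrm{Id}$ for $r\ge M$. So $I(L)\asymp M^{-2}\log(L/M)$. Since $\|q\|_\infty\to0$ forces $M\to\infty$, the last assertion follows. ∎

## 7. Proof of Theorem 1.8

In this section constants may depend on $q$. Choose $M$ so that the part of the support of $q$ in $\{|x|\le M\}$ generates $\mathbb Z^2$. For $J\ge M$, let $q^J$ be $q$ conditioned on $\{|\xi|\le J\}$, and mark the associated quantities with a superscript $J$.

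We have $q^J\ge q1_{\{|x|\le M\}}$. The function $\sum_{|x|\le M}q(x)(1-\cos\theta x)$ is continuous and positive on $B'(\pi)$. Hence (Q1) and (Q2) hold for $q^J$ with a constant $c$ independent of $J$ and of $L\ge2J$. Moreover, $\psi^J(\theta)\ge c'|\theta|^2$ on $B(\pi)$. For fixed $J$, (Q3) is vacuous once $L$ is large.

Fix $x\ne0$. Since $0\le\kappa^J(x)\le2/c$, (1.4) gives, for large $L$,
$$\Big|\frac1{L^2}\sum_\Theta\frac{1-\cos\theta x}{\psi^J(\theta)}-I^J(|x|)\Big|\le C,$$
with $C$ independent of $x$, $J$ and $L$. The summand is continuous away from $0$, and for fixed $x$ it is bounded uniformly in $J$. Let $L\to\infty$ and then $J\to\infty$. Bounded convergence gives $|a(x)-I(|x|)|\le C$. As $\Sigma(1)$ is positive definite, changing the lower limit of integration from $M$ to $1$ costs a bounded amount. This proves the first assertion.

By Fourier inversion, the expected time that the rate one walk spends at its starting point is $G=(2\pi)^{-2}\int_{B(\pi)}1/\psi$. If $G<\infty$, then $a\le2G$. Conversely, averaging $a(x)$ over $\Lambda_k$ and applying Fatou's lemma as $k\to\infty$ gives $G\le\sup_xa(x)$. So the walk is recurrent exactly when $a$ is unbounded, and the second assertion follows from the first. ∎

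## 8. Examples 1.5 and 1.6

In Example 1.5, constants may depend on $p$. The sum $Z=\sum_{\Lambda_L'}(M+|x|)^{-p}$ is of order $M^{2-p}$. Hence $q\ge c_1u_M$ and $\|q\|_\infty\asymp M^{-2}$, and Proposition 1.1 gives (Q1)–(Q3).

By symmetry, $\Sigma(r)=s(r)\,\mathrm{Id}$ with $s(r)=\frac12E(|\xi|^2\wedge r^2)$. For $M\le r\le L$, comparison with integrals gives
$$\begin{array}{lll}
p>4:& s(r)\asymp M^2,& I(L)\asymp M^{-2}\log(L/M),\\
p=4:& s(r)\asymp M^2\log(er/M),& I(L)\asymp M^{-2}\log\log(eL/M),\\
p<4:& s(r)\asymp M^{p-2}r^{4-p},& I(L)=O(M^{-2}).
\end{array}$$
The three thresholds now follow from (1.7).

In the critical case with $p=4$,
$$Z\sim2\pi\int_0^\infty\frac{t\,dt}{(M+t)^4}=\frac\pi{3M^2},\qquad s(r)=Z^{-1}\big(\pi\log(r/M)+O(1)\big).$$
Therefore, uniformly for $M\le R\le L$,
$$I(R)=(1+o(1))\,\frac{\log\log(eR/M)+O(1)}{3\pi M^2}.$$
With (1.5), this gives $\beta\to1+1/(3\pi\rho)$ and $\beta(x)\to1+\gamma/(3\pi\rho)$. The stated limit is then (1.6).

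In Example 1.6, lift the law symmetrically to $\Lambda_L'$. Then $q\ge u_M/2$, so (Q1) and (Q2) hold, and clearly $\|q\|_\infty\to0$. For large $L$, half of the jumps have length at least $L/4$. Thus $\operatorname{tr}\Sigma(r)\ge r^2/32$ and $\det\Sigma(r)\ge c'M^2r^2$ for $M\le r\le L$. It follows that $I(L)=O(M^{-2})$, so (1.7) holds.

On the other hand, if $\theta=2\pi y/L$ with $y_1$ even, then $e^{i\theta v}=1$. At these frequencies $\phi$ agrees with the characteristic function of $u_M$, so $\psi(\theta)\le M^2|\theta|^2/4$. Keeping only these terms in (2.1) gives $m/L^2\ge c'M^{-2}\log L\to\infty$.
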